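# Squier's polygraphic resolution of associative algebras by normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract –** Guiraud, Hoffbeck and Malbos proved that the higher critical branchings of a reduced convergent presentation of an augmented algebra generate a polygraphic resolution. We give a short proof of this theorem, which uses neither homotopies nor contractions, and requires no augmentation. We work with cells modulo identities, where the boundary map is unitriangular for the rewrite order. This property yields both the boundaries of the generators and the acyclicity of the polygraph. We then check that it holds for the particular boundaries that these authors obtain by collapsing the standard polygraph.

**M.S.C. 2020 –** 18N30, 18G10, 16S15, 68Q42.

## Introduction

### An overview of resolutions by rewriting

**Free resolutions.** Anick constructed a free resolution for an augmented algebra from the iterated overlaps of the leading terms of its relations [1]. Kobayashi built bimodule resolutions from Gröbner bases [10], and Chouhy and Solotar did so for reduction systems that need not come from a monomial order [5]. These constructions proceed by induction on leading terms. Another method, due to Brown, collapses the bar construction onto its critical cells [3].

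**Polygraphic resolutions.** A polygraphic resolution of an algebra is a presentation together with generators in all higher dimensions, such that any two parallel cells of positive dimension bound a higher cell. Guiraud and Malbos constructed such resolutions for categories [8]. For algebras, the main theorem of Guiraud, Hoffbeck and Malbos [7, Theorem 6.2.4] states that the critical cells of a reduced convergent left-monomial presentation $X$ of an augmented algebra form a polygraphic resolution $\mathrm{Sq}(X)$.

**The known proofs.** The proof in [7] develops homotopies of $\infty$-algebras and characterises resolutions by the existence of a right contraction. It then contracts a large standard polygraph, and transfers acyclicity along a collapse by means of a section and a further homotopy. Malbos and Ren give a more direct proof for shuffle operads, which include algebras [12]: they construct the boundaries and a right contraction by a simultaneous induction. Liu and Malbos also use a contraction to treat operated algebras [11]. All these proofs need a map that is defined on every cell of a free $\infty$-algebra, has prescribed globular boundaries, and respects the exchange relations.

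### Normal forms in every dimension

**Normalising polygraphs.** Our proof constructs no such map. The cells of a free $\infty$-algebra, taken modulo identities, form a chain complex. It is spanned by monomials $w[c]v$, where $c$ is a generator and $w,v$ are words. In positive dimension, we call such a monomial *normal* if no occurrence of the source of a rule ends in $v$. A critical cell has the form $c|u$, with $c$ critical and $u$ a word. We call a polygraph on the critical cells *normalising* if the boundary of each $c|u$ is $[c]u$ plus normal monomials that are below or level with it in the rewrite order.

> **Theorem 2.2.3.** *Let $X$ be a reduced convergent left-monomial presentation of a nonzero algebra $A$. Then $\mathrm{Sq}(X)$ carries a normalising structure of $\infty$-polygraph, and every such structure is a polygraphic resolution of $A$.*

The proof consists of one noetherian induction, which shows that every chain is normal up to a boundary, and one inspection of a maximal term, which shows that a normal cycle is zero. The generator $c|u$ is then a rewriting rule one dimension higher: it sends $cu$ to the unique normal cell parallel to it.

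**The collapsed structure.** In [7], the sources and targets of the critical cells are specified by a collapsing scheme $\varphi$ on the standard polygraph. To obtain the theorem with these very boundaries, it is enough to check that they are normalising. The acyclicity of the standard polygraph plays no part.

> **Theorem 3.2.4.** *In the augmented case, $\varphi$ is a collapsing scheme, and the structure it induces on $\mathrm{Sq}(X)$ is normalising. Hence it is a polygraphic resolution of $A$.*

**Origins of the argument.** The passage from higher cells to complexes is classical, see [4] for groupoids and [6] for crossed modules of algebras. The argument by leading terms is that of [1, 5, 10], and the matching of monomials in Lemma 2.1.4 comes from the collapsing schemes of [3, 7]. Our contribution is to run this argument directly on cells modulo identities. These do not form a free bimodule in dimension $1$, but the exchange relation is absorbed by the same induction. Moreover, with our choice of normal monomials, the proof of Theorem 2.2.3 needs no order other than the rewrite order.

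### Organisation of the article and conventions

Section 1 recalls polygraphs and describes their chain complexes. Section 2 constructs the resolution and proves its acyclicity. Section 3, on which the first two do not depend, treats the boundaries chosen in [7]. We take definitions from [7], numbered as in its arXiv version of December 2017, but we use none of its results.

Algebras are unital and associative, over a field $\mathbb K$.

## 1. The chain complex of a polygraph

This section fixes the definitions and proves two elementary lemmas, which reduce the problem to linear algebra.

### 1.1. Polygraphs for associative algebras

**1.1.1. Higher-dimensional algebras.** For $n\le\infty$, an *$n$-algebra* $E$ is a strict $n$-category internal to algebras. Thus the $k$-cells form an algebra $E_k$, and the source $s$, the target $t$, the identities and the compositions $\star_j$ are morphisms of algebras. We identify a cell with its identity, so that $E_0\subseteq E_1\subseteq\cdots$. We write $s_j,t_j$ for the $j$-dimensional source and target, and $\partial=s-t:E_k\to E_{k-1}$. We have

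$$a\star_j b=a-t_j(a)+b, \tag{1}$$

$$ab=ba=0\qquad\text{if } t_0(a)=s_0(b)=0. \tag{2}$$

For (1), put $e=t_j(a)$ and apply $\star_j$ to $(a,b)=(a,e)-(e,e)+(e,b)$. For (2), apply $\star_0$ to the two products of the composable pairs $(a,0)$ and $(0,b)$.

**1.1.2. Polygraphs and resolutions.** A *polygraph* $Y$ and its free higher algebra $E=\mathscr A(Y)$ are defined by induction on the dimension. First, $Y_0$ is a set, and $E_0=F$ is the free algebra on it. For $n\ge1$, each element of the set $Y_n$ is given a source and a target, which are parallel $(n-1)$-cells of $E$. Any two $0$-cells count as parallel.

The $n$-cells of $E$ are obtained by freely adjoining $Y_n$, the lower cells being unchanged. This means that a morphism to an $n$-algebra, given in dimensions below $n$, extends uniquely to dimension $n$ once each $y\in Y_n$ is assigned an $n$-cell with the required source and target.

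Let $I$ be the ideal of $F$ generated by $\partial Y_1$. The algebra *presented* by $Y$ is $A=F/I$. An $\infty$-polygraph $Y$ is a *polygraphic resolution* of $A$ if, for every $n\ge1$ and all parallel $n$-cells $a,b$ of $E$, there is an $(n+1)$-cell $a\to b$.

### 1.2. Cells modulo identities

**1.2.1. Chains and loops.** Put $C_0=F$ and $C_n=E_n/E_{n-1}$ for $n\ge1$, and write $[a]$ for the class of a cell $a$. By the globular relations, $d[a]=[\partial a]$ makes $C$ a complex of $F$-bimodules. Put $Z_0=I$, and $Z_n=\ker(d:C_n\to C_{n-1})$ for $n\ge1$. A *loop* is a cell of positive dimension with source and target $0$. In particular, $\partial a$ is a loop if $a$ is an $n$-cell with $n\ge2$.

**1.2.2. Lemma.** *For $n\ge1$, every element of $Z_n$ is the class of a unique loop. If $Y$ is an $\infty$-polygraph and $Z_n=dC_{n+1}$ for all $n\ge1$, then $Y$ is a polygraphic resolution.*

*Proof.* A loop of class $0$ is an identity with source $0$, so it is $0$. This gives uniqueness. If $d[a]=0$, then $\partial a=0$, by definition when $n=1$ and by uniqueness otherwise. Thus $a-s(a)$ is a loop of class $[a]$.

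Now let $a,b$ be parallel $n$-cells. Then $a-b$ is a loop, so $[a-b]=d[f]$ for some $(n+1)$-cell $f$. Uniqueness gives $\partial f=a-b$, and $f-t(f)+b$ goes from $a$ to $b$. ∎

**1.2.3. Lemma.** *Let $n\ge1$.*

**(i)** *The classes of the elements of $Y_n$ generate the bimodule $C_n$. In particular, $dC_1=I$.*

**(ii)** *We have $a\,(db)=(da)\,b$ for all $a,b\in C_1$, and $IC_n=C_nI=0$ if $n\ge2$.*

**(iii)** *There is a morphism of $F$-bimodules $\theta:C_n\to A\otimes\mathbb KY_n\otimes A$ such that $\theta[y]=1\otimes y\otimes1$ for $y\in Y_n$.*

*Proof.* For $a,b\in E_n$, the products $(a-t_0a)(b-s_0b)$ and $(a-s_0a)(b-t_0b)$ vanish by (2). Hence

$$[ab]=[a]\,s_0(b)+t_0(a)\,[b]=[a]\,t_0(b)+s_0(a)\,[b]. \tag{3}$$

**(i)** By (1) and (3), the subspace $E_{n-1}+FY_nF$ is closed under compositions and products. By freeness, it is all of $E_n$.

**(ii)** By (3), we have $[a](s_0b-t_0b)=(s_0a-t_0a)[b]$. For $n=1$ this is the first assertion. For $n\ge2$, take $a$ or $b$ in $Y_1$, so that its class in $C_n$ is zero.

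**(iii)** Put $P=A\otimes\mathbb KY_n\otimes A$. For $a\in E_n$, let $\bar a$ be the image of $s_0(a)$ in $A$. By (i), it is also the image of $t_0(a)$, so $\bar a=\bar b=\overline{a\star_jb}$ for composable cells. Keep the cells of dimension below $n$, and replace $E_n$ by $E_n\oplus P$, with

$$(a,p)(b,q)=(ab,\ \bar aq+p\bar b),\qquad (a,p)\star_j(b,q)=(a\star_jb,\ p+q).$$

Sources and targets ignore the second component, and identities have second component $0$. The axioms of an $n$-category hold componentwise, and the compositions are multiplicative because $\bar a=\bar b=\overline{a\star_jb}$. So we have an $n$-algebra. By freeness, $y\mapsto(y,1\otimes y\otimes1)$ defines a morphism that is the identity in lower dimensions. Its second component is a morphism of $F$-bimodules that vanishes on $E_{n-1}$. ∎

## 2. Squier's polygraphic resolution

In this section, we match the normal monomials of each dimension with nonnormal monomials of the dimension below. Proposition 2.2.2 draws two consequences from this matching, and Theorem 2.2.3 follows from them.

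### 2.1. Critical cells and normal monomials

**2.1.1. Reduced convergent presentations.** Let $X$ be a $1$-polygraph presenting an algebra $A\ne0$. Call the elements of $X_0$ *letters*, their products *words*, and the elements of $X_1$ *rules*. We make the following assumptions for the rest of the article.

- $X$ is *left-monomial*: the source of each rule is a word outside the support of its target. A *redex* of a word is a rule together with an occurrence of its source in that word. A word without redex is *reduced*.
- $X$ is *reduced*: each source has only one redex, and each target is a linear combination of reduced words. Consequently, no redex of a word contains another one.
- $X$ is *convergent*. This means, first, that the *rewrite order* $\succ$ is wellfounded. It is the transitive relation generated by $w\,s(\alpha)\,v\succ wuv$, for rules $\alpha$, words $w,v$, and $u$ in the support of $t(\alpha)$. It means, second, that the rewriting steps are confluent. A step replaces a word $w\,s(\alpha)\,v$ in the support of an element of $F$ by $w\,t(\alpha)\,v$.

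Every $a\in F$ thus rewrites to a unique combination $\widehat a$ of reduced words. If $m$ is a word, all the words of $\widehat m$ are $\preceq m$.

The reduced words form a basis of $A$, by the following argument of Bergman [2]. A rewriting step is effected by a linear map that fixes all words but one. Composing such maps to normalise $a$, and then the image of $b$, gives one linear map that normalises $a$, $b$ and their linear combinations. So $a\mapsto\widehat a$ is linear. It kills $I$, fixes the reduced words, and satisfies $a-\widehat a\in I$, which proves the claim.

The empty word is not a source, since termination would force its target to be $0$, whereas $A\neq0$. If a letter is a source, it occurs in no other source, in no target and in no reduced word. Deleting such letters with their rules changes neither $A$ nor the cells defined below. We therefore assume that all sources have length at least $2$.

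**2.1.2. Critical cells.** A *critical $n$-cell* is a sequence $c=u_0|\cdots|u_n$ of nonempty reduced words, such that $u_0$ is a letter and $u_0\cdots u_i$ ends with a redex for every $1\le i\le n$. This is the definition of [7, 6.2.2], where the condition is expressed through the rightmost rewriting step of $u_0\cdots u_i$. We put $\underline c=u_0\cdots u_n$, and we denote by $\mathrm{Sq}_n(X)$ the set of critical $n$-cells.

We have $\mathrm{Sq}_0(X)=X_0$. A pair $x|u$, with $x$ a letter, is critical exactly when $xu$ is the source of a rule, so we identify $\mathrm{Sq}_1(X)$ with $X_1$. The critical $2$-cells correspond to the critical branchings. Every critical $(n+1)$-cell has the form $c|u$, with $c$ a critical $n$-cell.

**2.1.3. Monomials.** For $n\ge1$, an *$n$-monomial* is a triple, written $w[c]v$, made of a critical $n$-cell $c$ and two words $w,v$. Its *weight* is the word $w\underline cv$. It is *normal* if no redex of $\underline cv$ ends in $v$, that is, has its last letter in $v$. Normality does not depend on $w$, and it implies that $v$ is reduced.

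A *$0$-monomial* is a word. It is its own weight, and it is *normal* if it is reduced. We put $[x]=x$ for a letter $x$.

For $n\ge0$, the *leading monomial* of a normal $(n+1)$-monomial is the $n$-monomial of the same weight given by

$$\ell\big(w[c|u]v\big)=w[c]uv .$$

**2.1.4. Lemma.** *The map $\ell$ is injective on normal $(n+1)$-monomials. If $n=0$, its image consists of the nonreduced words. If $n\ge1$, its image consists of the nonnormal monomials $w[c]v'$ with $v'$ reduced.*

*Proof.* Since redexes are never nested, $w[x|u]v$ is normal exactly when $xu$ is the rightmost redex of $wxuv$. This settles the case $n=0$.

Let $n\ge1$, let $w[c|u]v$ be normal, and put $v'=uv$. The word $v'$ is reduced, because $u$ is reduced and no redex ends in $v$. Moreover, $u$ is the longest prefix of $v'$ such that $\underline cu$ ends with a redex. So $w[c]v'$ is not normal, and it determines $u$ and $v$. Conversely, if $w[c]v'$ is not normal and $v'$ is reduced, this longest prefix is nonempty and reduced, and it provides a preimage. ∎

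### 2.2. Normalising polygraphs

**2.2.1. Definition.** Let $1\le r\le\infty$. Consider an $r$-polygraph that extends $X$ and whose generators are the critical cells of dimension at most $r$. Each $n$-monomial defines an element of $C_n$, and these elements span $C_n$ by Lemma 1.2.3(i).

For a word $m$, let $C_n^{\preceq m}$ and $C_n^{\prec m}$ be the spans of the monomials of weight $\preceq m$ and $\prec m$, respectively. Let $N_n$ be the span of the normal monomials, and $N_n^{\preceq m}$ the span of those of weight $\preceq m$. The polygraph is *normalising* if, for all $0\le n<r$, every critical $(n+1)$-cell $c|u$ satisfies

$$d[c|u]\ \in\ [c]u+N_n^{\preceq\,\underline cu}. \tag{4}$$

The $1$-polygraph $X$ is normalising, since the targets of its rules are combinations of reduced words.

**2.2.2. Proposition.** *In a normalising $r$-polygraph, the following hold for $0\le n<r$.*

**(i)** *For every word $m$, we have $C_n^{\preceq m}\subseteq N_n+dN_{n+1}^{\preceq m}$.*

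**(ii)** *The map $d$ is injective on $N_{n+1}$.*

*Proof.* We first show that every normal $(n+1)$-monomial $e=w[c|u]v$ of weight $m$ satisfies

$$de\ \in\ \ell(e)+N_n+C_n^{\prec m}. \tag{5}$$

By (4), $de-\ell(e)$ is a combination of monomials $wfv$, with $f$ normal of weight $\preceq\underline cu$. If this inequality is strict, $wfv$ lies in $C_n^{\prec m}$. Otherwise $n\ge1$, because $\underline cu$ is not reduced, and $f=w'[c']v'$ with $w'\underline{c'}v'=\underline cu$. No redex of $\underline{c'}v'v$ ends in $v'$, since $f$ is normal, and none ends in $v$, since $e$ is normal. So $wfv$ is normal, which proves (5).

**(i)** By noetherian induction on $m$, it suffices to show that a nonnormal $n$-monomial $f$ of weight $m$ lies in $N_n+dN_{n+1}^{\preceq m}+C_n^{\prec m}$. If $f$ is in the image of $\ell$, this is (5).

Otherwise, Lemma 2.1.4 shows that $n\ge1$ and $f=w[c]v$ with $v$ nonreduced, and that $v=\ell(g)$ for a normal $1$-monomial $g$. The words of $v-dg$ are $\prec v$, so $f\equiv w[c]\,(dg)$ modulo $C_n^{\prec m}$. Now apply Lemma 1.2.3(ii). If $n\ge2$, this element is zero. If $n=1$, it equals $w\,(d[c])\,g$, which is congruent modulo $C_1^{\prec m}$ to the normal monomial $w\underline c\,g$.

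**(ii)** Write a nonzero element of $N_{n+1}$ as $a=\sum_i\lambda_ie_i$, with nonzero scalars $\lambda_i$ and distinct normal monomials $e_i$ of weights $m_i$. If $n\ge1$, we can take their left factors to be reduced, since $IC_{n+1}=0$. Number them so that $m_1$ is maximal among the $m_i$.

If $n=0$, let $\chi:F\to\mathbb K$ be the coefficient of the word $\ell(e_1)$.

If $n\ge1$, the images under $\theta$ of the monomials $w[c]v$ with $w,v$ reduced form a basis of $A\otimes\mathbb K\mathrm{Sq}_n(X)\otimes A$. By Lemma 2.1.4, the $\ell(e_i)$ are among these monomials. Let $\chi:C_n\to\mathbb K$ be $\theta$ followed by the coefficient of $\ell(e_1)$. An arbitrary monomial $w[c]v$ is expressed in this basis by expanding $\widehat w[c]\widehat v$. The terms have weight $\preceq w\underline cv$, and they are normal if $w[c]v$ is, because then $\widehat v=v$.

In both cases, $\chi$ vanishes on $N_n$, because $\ell(e_1)$ is not normal. It vanishes on each $C_n^{\prec m_i}$, because $m_1$ is maximal, and on $\ell(e_i)$ for $i\ne1$, because $\ell$ is injective. By (5), we get $\chi(da)=\lambda_1\ne0$. ∎

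**2.2.3. Theorem (Squier's polygraphic resolution).** *Let $X$ be a reduced convergent left-monomial presentation of a nonzero algebra $A$. Then $\mathrm{Sq}(X)$ carries a normalising structure of $\infty$-polygraph, and every such structure is a polygraphic resolution of $A$.*

*Proof.* Consider a normalising $r$-polygraph, and let $0\le n<r$. We have $Z_n\cap N_n=0$, by 2.1.1 if $n=0$ and by Proposition 2.2.2(ii) otherwise. Since $dC_{n+1}\subseteq Z_n$, Proposition 2.2.2(i) gives

$$Z_n=dN_{n+1}\qquad\text{and}\qquad Z_n\cap C_n^{\preceq m}\subseteq dN_{n+1}^{\preceq m}. \tag{6}$$

For $r=\infty$, the equality and Lemma 1.2.2 prove the second assertion.

For the first one, start with $X$, and assume that a normalising $r$-polygraph has been constructed, with $r$ finite. Let $c|u$ be a critical $(r+1)$-cell, and put $m=\underline cu$. The element $d([c]u)=(d[c])u$ lies in $Z_{r-1}$, and in $C_{r-1}^{\preceq m}$ by (4). By (6), it equals $db$ for some $b\in N_r^{\preceq m}$. By Lemma 1.2.2, $[c]u-b$ is the class of a loop $z$. The $r$-cells $cu$ and $cu-z$ are parallel, so we can set

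$$c|u\ :\ cu\longrightarrow cu-z .$$

Then $d[c|u]=[c]u-b$, and the resulting $(r+1)$-polygraph is normalising. ∎

**2.2.4. Remark.** The target of $c|u$ is the only $r$-cell that is parallel to $cu$ and has its class in $N_r$. Indeed, two such cells differ by a loop whose class is in $Z_r\cap N_r=0$. So the construction involves no choice.

### 2.3. Examples

**2.3.1. Example.** The rules $\alpha:yx\to xy$, $\beta:zx\to xz$ and $\gamma:zy\to yz$ present the symmetric algebra on three generators. The only critical cell of dimension at least $2$ is $z|y|x$, and

$$d[z|y|x]=[\gamma]x-\big(z[\alpha]+[\beta]y+x[\gamma]-y[\beta]-[\alpha]z\big).$$

Indeed, the five monomials in parentheses are normal, and their signed sum has boundary $zyx-yzx=d([\gamma]x)$. This is the usual hexagon.

**2.3.2. Example.** For the single rule $\alpha:x^3\to0$, the critical cells of positive dimension are the $\alpha|u_2|\cdots|u_n$ with $u_i\in\{x,x^2\}$. In the same way, one finds

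$$d[\alpha|x^i]=[\alpha]x^i-x^i[\alpha]\quad(i=1,2),\qquad d[\alpha|x|x]=[\alpha|x]x-[\alpha|x^2]+x[\alpha|x].$$

Here the critical cells outnumber Anick's chains, of which there is one in each dimension. The existence of two notions of critical branching is discussed, for categories, by Henry [9].

## 3. The collapse of the standard polygraph

This section shows that Theorem 2.2.3 applies to the sources and targets used in [7]. We recall their definition, prove that it makes sense, and check (4). As that definition requires, we now assume that $A=\mathbb K\oplus A_+$ is augmented, with $A_+$ spanned by the nonempty reduced words.

### 3.1. The standard polygraph

**3.1.1. Definition.** The $n$-dimensional generators of $\mathrm{Std}$ are all the sequences $u_0|\cdots|u_n$ of nonempty reduced words. This notation is extended multilinearly to $u_i\in A_+$. We write $\otimes$ for the product of $\mathscr A(\mathrm{Std})$, and $\bullet$ for that of $A$.

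An *expression* is a sequence of elements of $A_+$ with one of the symbols $|$, $\otimes$, $\bullet$ in each slot between neighbours. It is evaluated by computing the products $\bullet$, and then multiplying the *blocks* delimited by the symbols $\otimes$. By multilinearity, a slot may also hold a linear combination of the three symbols.

For an expression $y$, define $S(y)$ by replacing its bars, from right to left, alternately with $(|-\otimes)$ and $(|-\bullet)$, starting with the former. Define $T(y)$ likewise, starting with the latter. For a generator $y$ of positive dimension, put

$$s(y)=y-S(y),\qquad t(y)=y-T(y). \tag{7}$$

On each right-hand side the term $y$ cancels, leaving the alternating sums of [7, Theorem 6.1.2]. In particular, $u|v$ goes from $u\otimes v$ to $u\bullet v$.

**3.1.2. Lemma.** *The formulas (7) define an $\infty$-polygraph. For $n\ge2$, we have*

$$
\begin{aligned}
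d[u_0|\cdots|u_n]={}&[u_0|\cdots|u_{n-1}]\otimes u_n+\sum_{i=1}^n(-1)^{n+1-i}\,[u_0|\cdots|u_{i-1}\bullet u_i|\cdots|u_n]\\
&+(-1)^{n+1}\,u_0\otimes[u_1|\cdots|u_n].
\end{aligned}\tag{8}
$$

*Proof.* Assume that the polygraph is defined up to dimension $n-1\ge1$. We claim that (7) holds for every expression $y$ with $n-1$ bars, seen as an $(n-1)$-cell. If all the bars are in one block, this holds because $s$ and $t$ are morphisms of algebras.

Otherwise $y$ is an identity, and we need $S(y)=T(y)=0$. A block $f$ with $k\ge1$ bars contributes to each of these products a factor $f-s_{k-1}(f)$ or $f-t_{k-1}(f)$. This factor lies in the ideal $\ker s_0$ or $\ker t_0$, respectively, and in both if $k\ge2$. Since the replacements alternate, of two successive such factors one lies in $\ker s_0$ and the other in $\ker t_0$. The claim follows from (2).

Now let $y$ be a generator of dimension $n$. Listing only the slots, write $S(y)=(a_1,\dots,a_n)$ and $T(y)=(b_1,\dots,b_n)$. Put $z=s(y)-t(y)=T(y)-S(y)$. The terms of $z$ with $n-1$ bars add up to

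$$z'=\sum_{i=1}^n(\,|,\dots,|,\ b_i-a_i,\ |,\dots,|\,),$$

and $z-z'$ is an identity. The claim gives $s(z)=z-S(z')$, and the sum

$$S(z')=\sum_{i=1}^n(b_1,\dots,b_{i-1},\ b_i-a_i,\ a_{i+1},\dots,a_n)$$

telescopes to $z$. Thus $s(z)=0$, and symmetrically $t(z)=0$. So $s(y)$ and $t(y)$ are parallel.

Finally, $d[y]=[z']$ and $b_i-a_i=(-1)^{n-i}(\otimes-\bullet)$. A symbol $\otimes$ in a slot $1<i<n$ yields an identity, and (8) remains. ∎

### 3.2. The induced structure on critical cells

**3.2.1. Subcritical and supercritical cells.** A generator $y=u_0|\cdots|u_n$ is determined by the word $\underline y=u_0\cdots u_n$ and by its *cuts*, the lengths of the prefixes $u_0\cdots u_i$ for $0\le i\le n$. Call a position in $\underline y$ *marked* if it is $1$ or if a redex ends there. Then $y$ is critical exactly when all its cuts are marked.

If $y$ is not critical, let $p$ be its first unmarked cut, and let $q$ be the last marked position before $p$. Call $y$ *subcritical* if $q$ is a cut, and *supercritical* otherwise. In the second case, define $\varphi(y)$ by adding the cut $q$. These are the notions of [7, 6.2.2 and 6.2.4].

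Removing the cut $q$ from a subcritical cell merges two words into a reduced one, since no redex ends in the interval $(q,p]$. Neither adding nor removing this cut changes $p$ or $q$. Hence $\varphi$ is a bijection from the supercritical $n$-cells onto the subcritical $(n+1)$-cells. Together with the next lemma, this says that $\varphi$ is a *collapsing scheme* of $\mathrm{Std}$ onto $\mathrm{Sq}(X)$, as defined in [7, 5.3.1].

**3.2.2. Lemma.** *For $y$ supercritical, we have $\partial\varphi(y)=\pm(y-\widetilde y)$, where $y$ does not occur in $\widetilde y$. Put $y\rhd y'$ if $y'$ is a generator of the same dimension as $y$ that occurs in $\widetilde y$. Then $\rhd$ is wellfounded.*

*Proof.* We read the generators in $\partial\varphi(y)$ from (8), or from $\partial(u|v)=u\otimes v-u\bullet v$. Those in a term containing $\otimes$ have as word a proper factor of $\underline y$. Those that come from a nonreduced product $u_{i-1}u_i$ have a word $\prec\underline y$. The others arise by removing one cut from $\varphi(y)$, and there are three cases.

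- Removing $q$ gives $y$, with coefficient $\pm1$.
- Removing another marked cut leaves $p$ and $q$ in place. The result is subcritical, hence minimal for $\rhd$.
- Removing an unmarked cut gives a cell with the same word as $y$ and fewer unmarked cuts.

It remains to exclude an infinite sequence of words, each one a proper factor of, or $\prec$, the preceding one. Such a sequence would have infinitely many steps of the second kind. Restoring the deleted prefixes and suffixes would then contradict termination. ∎

**3.2.3. The induced structure.** As in [7, Lemma 5.3.2], one defines together a structure of polygraph on $\mathrm{Sq}(X)$ and a morphism $\pi:\mathscr A(\mathrm{Std})\to\mathscr A(\mathrm{Sq}(X))$. A critical cell $c$ receives the source $\pi s(c)$ and the target $\pi t(c)$. For $c$ critical and $y$ supercritical, one puts

$$\pi(c)=c,\qquad\pi(y)=\pi(\widetilde y),\qquad\pi(\varphi(y))=1_{\pi s(\varphi(y))}.$$

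This definition is by induction on the dimension, and then on $\rhd$. Each generator is sent to a cell with the required source and target. Indeed, $\widetilde y$ is parallel to $y$, because $\partial\varphi(y)$ is a loop when $y$ has positive dimension, and $\pi(y)=\pi(\widetilde y)$ implies $\pi s(\varphi(y))=\pi t(\varphi(y))$.

**3.2.4. Theorem.** *In the augmented case, $\varphi$ is a collapsing scheme, and the structure it induces on $\mathrm{Sq}(X)$ is normalising. Hence it is a polygraphic resolution of $A$.*

*Proof.* The first assertion was proved in 3.2.1 and 3.2.2.

If $xw$ is reduced, with $x$ a letter and $w$ nonempty, then $\pi(xw)=\pi(x\otimes w)=x\,\pi(w)$. So $\pi$ sends each generator of dimension $0$ to the same word in $F$. A critical $1$-cell $x|u$ therefore goes from $xu$ to $\widehat{xu}$, and the induced polygraph extends $X$.

Fix $n\ge1$. We claim that $[\pi y]\in N_n^{\preceq\underline y}$ for every $n$-dimensional generator $y$ of $\mathrm{Std}$. If $y$ is critical, $[\pi y]$ is a normal monomial of weight $\underline y$. If $y$ is subcritical, it is zero.

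For $y$ supercritical, we use induction on $\rhd$. Write $\varphi(y)=y'|u$ and consider (8) for this cell. Up to sign, $[\pi y]$ is the image under $\pi$ of the terms other than $[y]$. Since left multiplication preserves normality, the induction hypothesis places all these images in $N_n^{\preceq\underline y}$, except possibly the first one, $[\pi y']u$. If $p$ is not the last cut of $y'|u$, then $y'$ is subcritical, and this term is zero. If $p$ is the last cut, then $y'$ is critical with last cut $q$, and no redex ends in $u$. The term is then a normal monomial of weight $\underline y$. This proves the claim.

Finally, apply $\pi$ to (8) for a critical $(n+1)$-cell $c|u$. The first term gives $[c]u$, and the claim places the others in $N_n^{\preceq\underline cu}$. This is (4), so Theorem 2.2.3 applies. ∎
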